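\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Polyhedral graphs have many cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a $3$-connected planar graph of circumference $c$ has cycles of
$\Omega(c)$ different lengths. More generally, for fixed $k$ and $t$, so does
every $k$-connected graph of minimum degree at least~$3$ and without a
$K_{k,t}$ minor.
\end{abstract}

\section{Introduction}

How many different cycle lengths does one long cycle force? All graphs in this
paper are finite and simple. We write $s(G)$ for the number of different
lengths of cycles in a graph $G$, and $c(G)$ for its \emph{circumference}, the
length of a longest cycle. Obviously $s(G)<c(G)$. In the other direction
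nothing can be said as long as vertices of degree~$2$ are allowed, since $G$
might just be a cycle.

The question has mostly been studied for Hamiltonian graphs. Jacobson and
Lehel conjectured that a regular Hamiltonian graph of degree at least~$3$ on
$n$ vertices has $\Omega(n)$ cycle lengths; see~\cite{BGS}. A bound of order
$\sqrt n$, which needs only minimum degree~$3$, follows from work of Milans,
Pfender, Rautenbach, Regen and West~\cite{MPRRW}. Buci\'c, Gishboliner and
Sudakov~\cite{BGS} raised it to $n^{1-o(1)}$, and very recently Li, Yu and
Zhou~\cite{LYZ} proved that every Hamiltonian graph of minimum degree at
least~$3$ has $\Omega(n)$ cycle lengths.

Verstra\"ete had suggested that Hamiltonicity plays no role here, once the
order of the graph is replaced by its circumference.

\begin{conjecture}[Verstra\"ete~\cite{Ver}; see~\cite{LYZ}]\label{conj}
There is an $\alpha>0$ such that $s(G)\geq\alpha\, c(G)$ for every graph $G$ of
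minimum degree at least~$3$.
\end{conjecture}

In this generality the conjecture is false: Li, Yu and Zhou~\cite{LYZ}
constructed $2$-connected counterexamples. This leaves the question of which
graphs beyond the Hamiltonian ones satisfy it. A natural test case is that of
the \emph{polyhedral} graphs, that is, the $3$-connected planar ones. They may
be very far from Hamiltonian, with circumference as small as
$O(n^{\log_32})$~\cite{MM}, and we know of no earlier linear bound for them.

We prove the conjecture for polyhedral graphs, and in fact for the
$3$-connected graphs on any fixed surface. The surface affects only an additive
term.

\begin{theorem}\label{surface}
There is an $\alpha>0$ such that every $3$-connected graph $G$ of Euler genus
$g$ has at least $\alpha\, c(G)-g$ different cycle lengths.
\end{theorem}

The proof makes no use of the embedding apart from Euler's formula. It thus
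extends to a much larger family of graphs, and this is our main result.

\begin{theorem}\label{main}
For all integers $k\geq 2$ and $t\geq 1$ there is an $\alpha>0$ such that every
$k$-connected graph $G$ of minimum degree at least~$3$ and without a $K_{k,t}$
minor has at least $\alpha\, c(G)$ different cycle lengths.
\end{theorem}

As $K_{k,k}$ has a $K_{k+1}$ minor, Conjecture~\ref{conj} holds in particular
for the $k$-connected graphs without a $K_{k+1}$ minor, for each fixed
$k\geq3$. Neither theorem restricts the maximum degree. We do not decide
whether the conjecture is true for all $3$-connected graphs; see
Section~\ref{discussion}.

\section{Turning components into chords}

A \emph{chord} of a path or a cycle is an edge that does not belong to it but
joins two of its vertices. Chords are a good source of cycle lengths. A longest
cycle $C$ in a non-Hamiltonian graph, however, need not have many of them.
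Instead, its vertices may be adjacent to components of $G-C$, and we have no
control over the lengths of the paths through these components. In particular,
a detour through a component may be exactly as long as the part of $C$ that it
replaces.

Such a detour is still useful, because what remains of the component after
taking it is smaller than before. If we keep taking detours, then at some point
either the length changes or a chord appears. The next lemma makes this
precise. We allow paths to consist of a single vertex, and we write $N(B)$ for
the set of vertices outside $B$ that have a neighbour in~$B$.

\begin{lemma}\label{reroute}
Let $G$ be a $k$-connected graph of minimum degree at least~$3$, and let
$P_1,\ldots,P_r$ be disjoint paths in $G$, where $r<k$. Let $B$ be a component
of $G-V(P_1\cup\ldots\cup P_r)$ such that at least $k$ vertices of $G$ lie
outside $B$. Then there are disjoint paths $P'_1,\ldots,P'_r$, all of whose
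vertices lie in $P_1\cup\ldots\cup P_r\cup B$, such that each $P'_i$ has the
same ends as $P_i$, and one of the following holds:
\begin{enumerate}[\rm (a)]
\item the total length of the $P'_i$ differs from the total length of the
$P_i$;
\item some vertex of $B$ lies on $P'_1\cup\ldots\cup P'_r$ and has at least
three neighbours there.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|V(B)|$. Since $G$ is $k$-connected and has at least $k$
vertices outside $B$, we have $|N(B)|\geq k>r$. So one of the paths, say $P_1$,
contains two vertices $u,v$ of $N(B)$. Choose them so that no vertex of $N(B)$
lies between them on $P_1$. Let $R$ be a $u$--$v$ path whose interior is
non-empty and lies in $B$, and obtain $Q_1$ from $P_1$ by replacing the subpath
between $u$ and $v$ with $R$. Set $Q_i:=P_i$ for $i>1$. By the choice of $u$
and $v$,
\begin{equation}\label{keep}
N(B)\subseteq V(Q_1\cup\ldots\cup Q_r).
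\end{equation}

If $Q_1$ and $P_1$ have different lengths, then the $Q_i$ satisfy~(a). So
assume that the lengths are equal. If $R$ contains all vertices of $B$, then
by~\eqref{keep} all neighbours of any vertex of $B$ lie on the $Q_i$, and~(b)
holds. Otherwise, let $B'$ be a component of $B-V(R)$. By~\eqref{keep}, it is a
component of $G-V(Q_1\cup\ldots\cup Q_r)$, and it is smaller than $B$. The
induction hypothesis, applied to $Q_1,\ldots,Q_r$ and $B'$, gives the desired
paths.
\end{proof}

We shall produce chords at a positive fraction of the vertices of a cycle, but
not at all of them. For this reason we need the Hamiltonian theorem of Li, Yu
and Zhou in the following slightly more flexible form. Its derivation from
their results is deferred to Section~\ref{chordsec}.

\begin{lemma}\label{chords}
There is a constant $\beta$ such that, for every graph $G$ and every cycle $C$
in $G$, at most $\beta\, s(G)$ vertices are ends of chords of~$C$.
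\end{lemma}

\section{Narrow and wide}

Throughout this section, $k\geq2$ is an integer. Let $G$ be a $k$-connected
graph of minimum degree at least~$3$, and let $C$ be a longest cycle in $G$.
Note that $C$ has more than $k$ vertices, as $G$ has minimum degree at
least~$k$. By a \emph{partition} of $C$ we mean a set of at least three
disjoint subpaths of $C$, called \emph{parts}, that together cover $V(C)$.

Given a partition, we call a component $B$ of $G-V(C)$ \emph{wide} if it has
neighbours in at least $k$ parts, and \emph{narrow} otherwise. A part is
\emph{active} for $B$ if it contains at least two vertices of $N(B)$, and
\emph{passive} for $B$ if it contains exactly one. Since $|N(B)|\geq k$,
\begin{equation}\label{active}
\begin{minipage}[c]{0.8\textwidth}\em
every narrow component has at least one and at most $k-1$ active parts, and at
most $k-2$ passive parts.
\end{minipage}
\end{equation}
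Let us say that a set of narrow components is \emph{scattered} if no part is
active for two of them.

\begin{lemma}\label{scattered}
For any partition of $C$, a scattered set of narrow components has at most
$2k(\beta+1)s(G)$ elements.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be scattered. Draw an arc from $B\in\mathcal B$ to
$B'\in\mathcal B$ if some part is passive for $B$ and active for $B'$.
By~\eqref{active}, all outdegrees are at most $k-2$. The underlying graph is
therefore $(2k-4)$-degenerate, and so there is a set
$\mathcal B'\subseteq\mathcal B$ of size at least $|\mathcal B|/(2k)$ that
spans no arc.

For each $B\in\mathcal B'$ apply Lemma~\ref{reroute} to $B$ and the following
paths, of which there are fewer than $k$: the parts that are active for $B$,
and, as one-vertex paths, the vertices of $N(B)$ in the parts that are passive
for $B$. The lemma leaves the one-vertex paths as they are. By \emph{rerouting
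at $B$} we mean replacing the active parts of $B$ with the corresponding new
paths. This involves only vertices of $B$ and of its active parts. As
$\mathcal B$ is scattered, we may reroute at any subset of $\mathcal B'$
simultaneously, and always obtain a cycle.

Let $\mathcal B_a$ consist of those $B\in\mathcal B'$ for which~(a) holds, and
let $\mathcal B_b:=\mathcal B'\setminus\mathcal B_a$. Since $C$ is a longest
cycle, rerouting at an element of $\mathcal B_a$ decreases the length. Doing
this for one element after the other, we see that $|\mathcal B_a|<s(G)$.

Now let $C'$ be obtained from $C$ by rerouting at all of $\mathcal B_b$. As
$\mathcal B'$ spans no arc, the passive parts of every $B\in\mathcal B_b$ still
lie on $C'$. Hence by~(b), every $B\in\mathcal B_b$ contains a vertex of $C'$
with three neighbours on $C'$, and such a vertex is the end of a chord of $C'$.
Lemma~\ref{chords} gives $|\mathcal B_b|\leq\beta s(G)$, and the assertion
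follows.
\end{proof}

For the wide components we use the classical crossing argument for longest
cycles, familiar for instance from Chv\'atal and Erd\H os~\cite{CE}.

\begin{lemma}\label{crossing}
Let $S$ be a subpath of $C$ that contains no end of a chord of $C$, and that
has neighbours in exactly $q$ components of $G-V(C)$. Then $S$ has at most
$q(q-1)$ edges.
\end{lemma}

\begin{proof}
Orient $C$, and denote the successor of a vertex $v$ by $v^+$. Every vertex $v$
of $S$ has a neighbour outside $C$. Choose one, and let $B(v)$ be the component
containing it. For each edge $vv^+$ of $S$ we have $B(v)\neq B(v^+)$, as
otherwise a path through $B(v)$ could replace this edge and give a longer
cycle.

It thus suffices to show that different edges $uu^+$ and $vv^+$ of $S$ yield
different ordered pairs of components. Suppose that $B(u)=B(v)$ and
$B(u^+)=B(v^+)$. Then $u,u^+,v,v^+$ are distinct. Delete $uu^+$ and $vv^+$ from
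$C$, and add a $u$--$v$ path through $B(u)$ and a $u^+$--$v^+$ path through
$B(u^+)$. The result is a cycle longer than $C$, which is impossible.
\end{proof}

So a long stretch of $C$ without chords sees many components. Excluded minors,
on the other hand, limit the number of wide components that it can see on
average. For integers $D\geq1$ and $\gamma\geq0$, let us call a graph
\emph{$(k,D,\gamma)$-sparse} if each of its bipartite minors with classes $X$
and $Y$, in which all vertices of $Y$ have degree at least $k$, has at most
$D(|X|+\gamma)$ edges.

\begin{lemma}\label{sparse}
For all $k$ and $D$ there is a constant $K$ such that, for any $\gamma$, every
$k$-connected $(k,D,\gamma)$-sparse graph $G$ of minimum degree at least~$3$
satisfies $c(G)\leq K(s(G)+\gamma)$.
\end{lemma}

\begin{proof}
Let $C$ be a longest cycle of $G$, and set $s:=s(G)$, $L:=4D^2+1$ and
$n:=\lfloor c(G)/L\rfloor$. As $s\geq1$ and we may take $K\geq3L$, we can
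assume that $n\geq3$. Let $\mathcal P_0$ be a partition of $C$ into $n$ parts,
each with at least $L$ and at most $2L$ vertices. We call these parts
\emph{segments}.

We refine $\mathcal P_0$ in $k-1$ rounds. Given $\mathcal P_j$, choose an
inclusion-maximal scattered set $\mathcal B_j$ of components that are narrow
with respect to $\mathcal P_j$. Obtain $\mathcal P_{j+1}$ by breaking up into
single vertices every part that is active for some element of $\mathcal B_j$.
Note that each part is always either a segment or a single vertex, and that
only segments can be active. We claim that
\begin{equation}\label{allwide}
\text{\em all components of $G-V(C)$ are wide with respect to
$\mathcal P_{k-1}$.}
\end{equation}
Indeed, consider a component $B$ that is narrow with respect to $\mathcal P_j$.
By~\eqref{active} and the maximality of $\mathcal B_j$, some part that is
active for $B$ is broken up in the next round. Hence $N(B)$ meets more parts of
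$\mathcal P_{j+1}$ than of $\mathcal P_j$. As $N(B)$ meets at least one part of
$\mathcal P_0$, and as wide components stay wide, this proves~\eqref{allwide}.

Let $T$ be the total number of segments that have been broken up.
By~\eqref{active} and Lemma~\ref{scattered},
\begin{equation}\label{fewbroken}
T\leq 2k^3(\beta+1)s.
\end{equation}

Contract every part of $\mathcal P_{k-1}$ and every component of $G-V(C)$ to a
vertex, and delete all edges between parts. We obtain a bipartite minor $H$ of
$G$, in which the class formed by the parts has at most $n+2LT$ vertices.
By~\eqref{allwide}, and since $G$ is $(k,D,\gamma)$-sparse,
\[
|E(H)|\leq D(n+2LT+\gamma).
\]
On the other hand, by Lemma~\ref{chords}, at least $n-T-\beta s$ segments are
parts of $\mathcal P_{k-1}$ and contain no end of a chord of $C$. Each of them
has at least $4D^2$ edges, and thus degree at least $2D$ in $H$ by
Lemma~\ref{crossing}. So
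\[
|E(H)|\geq 2D(n-T-\beta s).
\]
Together, these two inequalities give $n\leq 2(L+1)T+2\beta s+\gamma$. Since
$c(G)\leq 2Ln$, the lemma now follows from~\eqref{fewbroken}.
\end{proof}

All that is left is to check that the graphs in our two theorems are sparse.

\begin{proof}[Proof of Theorem~\ref{surface}]
Let $H$ be a bipartite minor of $G$ with classes $X$ and $Y\neq\emptyset$, in
which all vertices of $Y$ have degree at least~$3$. Then $H$ has Euler genus at
most $g$, and Euler's formula yields
\[
|E(H)|\leq 2(|X|+|Y|)+2g\leq 2|X|+\tfrac23|E(H)|+2g.
\]
Thus $|E(H)|\leq 6(|X|+g)$, which means that $G$ is $(3,6,g)$-sparse. We may
take $\alpha:=1/K$, where $K$ is given by Lemma~\ref{sparse} for $k=3$ and
$D=6$.
\end{proof}

The count in the next proof is a standard one; compare Ossona de Mendez, Oum
and Wood~\cite{OOW}.

\begin{proof}[Proof of Theorem~\ref{main}]
By a theorem of Mader~\cite{Mad}, graphs that exclude a fixed minor have
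bounded average degree. So there is an integer $d\geq1$, depending only on $k$
and $t$, such that every minor of $G$ is $d$-degenerate. A $d$-degenerate graph
on $x$ vertices has at most $dx$ edges, and at most $d^{k-1}x$ cliques of
size~$k$.

Let $H$ be a bipartite minor of $G$ with classes $X$ and $Y$, in which all
vertices of $Y$ have degree at least $k$. Start with the edgeless graph on $X$,
and go through the vertices $y\in Y$ one by one. Whenever $y$ has two
neighbours that are not yet adjacent, add an edge between one such pair. The
final graph $J$ is a minor of $H$. Hence at most $d|X|$ vertices of $Y$ have
contributed an edge. The neighbourhood of every other vertex of $Y$ is a clique
in $J$, and thus contains a clique of size $k$. As no $k$ vertices of $X$ have
$t$ common neighbours in $H$, it follows that
\[
|Y|\leq (d+td^{k-1})|X|.
\]
Therefore $|E(H)|\leq d(|X|+|Y|)\leq D|X|$ for $D:=d(1+d+td^{k-1})$. So $G$ is
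$(k,D,0)$-sparse, and Lemma~\ref{sparse} completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{chords}}\label{chordsec}

When every vertex of $C$ is the end of a chord, Lemma~\ref{chords} is the
theorem of Li, Yu and Zhou. We follow their plan of proof, and the real work is
done by two of their results, which we quote. For a finite set $A$ of at least
two integers, let $\operatorname{diam}(A):=\max A-\min A$, and let $\pi(A)$ be
the greatest common divisor of the differences of its elements.

\begin{theorem}[Li, Yu and Zhou~{\cite[Theorem~3.1]{LYZ}}]\label{twopaths}
There is a constant $a_0>0$ with the following property. Let $P$ and $Q$ be
disjoint paths, each with one specified end, and let $F$ be a set of $m\geq1$
edges between $P$ and $Q$ whose ends on $P$ are distinct. Then $P\cup Q\cup F$
contains paths of at least $a_0m$ different lengths between the specified ends.
\end{theorem}

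\begin{lemma}[Li, Yu and Zhou~{\cite[Lemma~2.2]{LYZ}}]\label{sumset}
Let $A_1,\ldots,A_\ell$ be non-empty finite sets of integers, let
$m_1,\ldots,m_\ell$ be positive integers with sum $M$, and let $\rho>0$.
Suppose that $m_i\leq b\leq M/8$ for all $i$, and that each $i$ satisfies one
of the following:
\begin{enumerate}[\rm (i)]
\item $|A_i|-1\geq m_i/8$;
\item $|A_i|\geq\max\{2,\rho m_i\}$, $\pi(A_i)\leq2$ and
$\operatorname{diam}(A_i)\geq m_i/4$.
\end{enumerate}
Then $|A_1+\ldots+A_\ell|-1\geq\frac{M}{128}\min\{1,\rho M/b\}$.
\end{lemma}

Let $P=v_0\ldots v_p$ be a path, and let $F$ be a set of $m\geq1$ chords of $P$
that form a forest. Denote by $A(P,F)$ the set of lengths of the $v_0$--$v_p$
paths in $P\cup F$. This set has at least two elements. The \emph{span} of a
chord is the subpath of $P$ between its ends, and two chords \emph{cross} if
their four ends are distinct and alternate along~$P$.

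Our first observation is that
\begin{equation}\label{diam}
\operatorname{diam}(A(P,F))\geq m/4.
\end{equation}
To see this, let $U$ be the union of all spans. The two ends of any chord in
$F$ lie in the same component of $U$. As $F$ is a forest, $U$ must have at
least $m$ edges. Take a minimal set of spans with union $U$, and number them in
their order along $P$. Then the spans with odd numbers are pairwise
edge-disjoint, and so are those with even numbers. One of these two families
has total length at least $m/2$. Every span has length at least~$2$, and so
replacing the spans of this family with their chords shortens $P$ by at least
$m/4$.

Secondly,
\begin{equation}\label{period}
\text{\em if $\pi(A(P,F))\geq3$, then $|A(P,F)|-1\geq m/3$.}
\end{equation}
Let us calculate modulo $\pi:=\pi(A(P,F))$. A chord $v_iv_j$ with $i<j$ gives a
path of length $p-(j-i)+1$, and hence $j\equiv i+1$. Two crossing chords
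$v_iv_j$ and $v_{i'}v_{j'}$, with $i<i'<j<j'$, give the path
$v_0\ldots v_iv_j\ldots v_{i'}v_{j'}\ldots v_p$ of length $p+i+j-i'-j'+2$.
Hence $2i'\equiv2i+2$. Now, the graph on $\mathbb Z_\pi$ that joins each $x$ to
$x+2$ has no loops, because $\pi\geq3$, and it has maximum degree at most~$2$.
Colour it properly with three colours, and give each chord $v_iv_j$ with $i<j$
the colour of $2i$. Crossing chords then have different colours, so there are
at least $m/3$ chords of which no two cross.

Among these, pick one with a shortest span. None of the others has an end in
the interior of this span. So if we replace the span with the chord, we obtain
a shorter path, of which the others are still pairwise non-crossing chords.
Repeating this step until no chord is left proves~\eqref{period}.

\medskip

Set $h:=1024$ and $a:=\min\{1/h,\,a_0/(2h^2)\}$. We now show by induction on
$m$ that
\begin{equation}\label{forest}
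|A(P,F)|\geq am.
\end{equation}
This is trivial if $m\leq h$, so let $m>h$. As $F$ is a forest, we can assign
to each chord one of its ends, its \emph{foot}, in such a way that all feet are
distinct. Cut $P$ into $h$ disjoint subpaths $P_1,\ldots,P_h$, each of which
contains at most $b:=\lceil m/h\rceil\leq 2m/h$ feet. Let $F_i$ be the set of
chords in $F$ with both ends in $P_i$, and put $m_i:=|F_i|$ and
$M:=m_1+\ldots+m_h$.

\smallskip\noindent\textbf{Case 1:} $M<m/2$.

Then there are $i\neq j$ such that at least $m/(2h^2)$ chords have their foot
in $P_i$ and their other end in $P_j$. Apply Theorem~\ref{twopaths} to $P_i$,
$P_j$ and these chords, specifying the first vertex of whichever of the two
subpaths comes earlier on $P$, and the last vertex of the other. Extend the
resulting paths along $P$ to $v_0$ and to $v_p$. This gives
$|A(P,F)|\geq a_0m/(2h^2)\geq am$.

\smallskip\noindent\textbf{Case 2:} $M\geq m/2$.

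Consider the sets $A_i:=A(P_i,F_i)$ for those $i$ with $m_i\geq1$. As the
subpaths are disjoint, $A(P,F)$ contains a translate of their sum. Since
$m_i\leq b<m$, induction yields $|A_i|\geq\max\{2,am_i\}$. So by~\eqref{diam}
and~\eqref{period}, each $A_i$ satisfies (i) or (ii) of Lemma~\ref{sumset} with
$\rho=a$. Moreover, $M/b\geq h/4=256$, and in particular $b\leq M/8$. We
conclude that
\[
|A(P,F)|\geq\frac{m}{256}\min\{1,256a\}=am.
\]
This establishes~\eqref{forest}.

\medskip

Finally, let $C$ be a cycle in a graph $G$, and suppose that $r>0$ vertices are
ends of chords of $C$. The graph formed by these chords has no isolated
vertices, and so it contains a forest $F$ with at least $r/2$ edges. Delete an
edge $e$ from $C$ to obtain a path $P$. Every path in $P\cup F$ between the
ends of $P$ forms a cycle with $e$. Thus $s(G)\geq ar/2$ by~\eqref{forest}, and
Lemma~\ref{chords} holds with $\beta:=2/a$.

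\section{Discussion}\label{discussion}

Our bounds are best possible up to the value of $\alpha$, which we have made no
attempt to optimise. For polyhedral graphs the results quoted from~\cite{LYZ}
are not needed at all. The chords of a cycle in a plane graph fall into two
families without crossings, those inside and those outside, and so the last
step in the proof of~\eqref{period} already gives Lemma~\ref{chords} with
$\beta=4$. It would be interesting to know the correct constant in this case.

\smallskip

The main question that we leave open is whether Conjecture~\ref{conj} holds for
all $3$-connected graphs. Most of our argument does not depend on an excluded
minor. In any $3$-connected graph $G$, breaking up $O(s(G))$ segments of a
longest cycle makes all components wide. If $s(G)$ is much smaller than $c(G)$,
then by Lemmas~\ref{chords} and~\ref{crossing} almost every segment is adjacent
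to many of these wide components.

It is only here that we use sparseness, and we do not see how to proceed
without it. A detour through a wide component need not stay within one segment.
Different detours may then get in each other's way, and many components may
even depend on the same two vertices of the cycle, in which case only a few of
them can be used at a time. Dealing with this seems to require a version of
Theorem~\ref{twopaths} in which the edges between the two paths are replaced by
arbitrary components with three attachments.

\end{document}
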